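\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2019}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\jobs}{\mathcal{J}}
\newcommand{\machs}{\mathcal{M}}
\newcommand{\fam}{\mathcal{A}}
\newcommand{\cand}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\win}{w^{\subseteq}}
\newcommand{\whit}{w^{\cap}}
\newcommand{\vhit}{v^{\cap}}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\title{A Polynomial Time $(5/3+\eps)$-Approximation for Scheduling with Interval Restrictions}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximating Scheduling with Interval Restrictions}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Scheduling algorithms}
\keywords{Scheduling, Restricted Assignment, Santa Claus, Approximation}
\nolinenumbers
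\hideLIPIcs

\begin{document}

\maketitle

\begin{abstract}
In scheduling with interval restrictions, the machines are arranged on a line, and every job has a size and an interval of machines that may process it.
The task is to assign the jobs such that the largest machine load is minimized.
Maack and Jansen proved that this problem has no polynomial time approximation scheme unless P$=$NP.
The best ratio achievable in polynomial time was later shown to lie between $9/8$ and $2-1/24$.

We present a polynomial time $(5/3+\eps)$-approximation.
We also show that the hardness of the problem can be confined to few machines:
For every fixed $q$, a makespan of $1+1/q$ times the optimum can be reached in polynomial time if every $q$-th machine accepts one additional job.
For the Santa Claus version, in which the smallest load is maximized, we improve the ratio from $4+\eps$ to $2+\eps$.
The exact approximation thresholds remain open.
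\end{abstract}

\section{Introduction}\label{sec:introduction}

In the restricted assignment problem, a set $\jobs$ of $n$ jobs has to be distributed among a set $\machs$ of $m$ machines.
Job $j$ has a size $p_j$ and may only use the machines of a given nonempty set $\machs(j)$.
A schedule maps every job to one of these machines, and the load of a machine is the total size of its jobs.
We look for a schedule whose makespan, the largest load, is as small as possible, and denote the optimal value by $\opt$.

Lenstra, Shmoys and Tardos~\cite{LST90} gave a $2$-approximation for this problem and showed that every ratio below $3/2$ is NP-hard to achieve.
Much later work asks how these bounds change when the sets $\machs(j)$ are structured.
We study the case in which they are intervals.

\subparagraph{Interval Restrictions.}

In scheduling with interval restrictions (RAI), the machines are numbered $1,\dots,m$, and each set $\machs(j)$ consists of consecutive machines.
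A polynomial time approximation scheme (PTAS) is known if the intervals have a common first machine~\cite{OLL08}, are nested~\cite{EL11,MSW10}, or are inclusion-free~\cite{KKRS16,Schwarz10}.
Maack and Jansen~\cite{MJ20} proved that RAI in general has no PTAS unless P$=$NP, and they asked whether some ratio below $2$ is possible.
Maack, Pukrop and Rodriguez Rasmussen~\cite{MPR22} raised the lower bound to $9/8$ and gave a $(2-1/24)$-approximation.
Our main result narrows the remaining range from above.

\begin{theorem}\label{thm:makespan}
For every fixed $\eps>0$, there is a polynomial time $(5/3+\eps)$-approximation for scheduling with interval restrictions.
\end{theorem}

The second result marks another limit of the theorem of Maack and Jansen.
Their gap cannot be forced on a constant fraction of the machines, and it disappears if a small fraction of the machines is duplicated.

\begin{theorem}\label{thm:sparse}
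For every fixed positive integer $q$, there is a polynomial time algorithm for scheduling with interval restrictions whose schedule has the following property.
After at most one job is removed from each of the machines $q,2q,3q,\dots$, every load is at most $(1+1/q)\opt$.
\end{theorem}

The reductions in~\cite{MJ20,MPR22} use several classes of jobs, each of which has to fit exactly.
Our algorithms rest on the fact that one such class is tractable, even in the presence of further classes that only have to fit approximately.
We encode the approximate conditions in a branching program that reads the machines from left to right.
A dynamic program then places the exact class subject to this branching program.
The main difficulty is the size of the branching program.
It has to keep track of logarithmically many scales, and storing a machine index for each of them would take quasi-polynomial time.
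We show that a constant number of bits per scale is enough.

\subparagraph{Santa Claus.}

In the Santa Claus version of restricted assignment, the smallest load is maximized.
For arbitrary sets $\machs(j)$, no ratio below $2$ is possible unless P$=$NP~\cite{BD05}, and there are polynomial time $(4+\eps)$-approximations~\cite{CM19,DRZ20}.
The optimal value can be estimated within a factor of $3.4+\eps$~\cite{BH26}, but that proof does not yield a schedule in polynomial time.
With interval restrictions there is still no PTAS unless P$=$NP~\cite{MJ20}, and we are not aware of an algorithm that improves on the general ones.
We show:

\begin{theorem}\label{thm:santa}
For every fixed $\eps>0$, there is a polynomial time $(2+\eps)$-approximation for the Santa Claus version of scheduling with interval restrictions.
\end{theorem}

We do not improve the known lower bounds, and we do not claim that the ratios $5/3$ and $2$ are optimal.

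\subparagraph{Paper structure.}

The rest of this section covers related work and notation.
\Cref{sec:interval} contains the proofs of \cref{thm:makespan,thm:sparse}, and \cref{sec:santa} the proof of \cref{thm:santa}.
\Cref{sec:conclusion} describes what is left open.

\subparagraph*{Further Related Work.}

For general restricted assignment, Svensson~\cite{Svensson12} showed that the optimal makespan can be estimated within a factor below $2$.
Jansen and Rohwedder~\cite{JR20} gave an $(11/6+\eps)$-approximation with quasi-polynomial running time.
The earlier algorithms for RAI~\cite{MPR22,Schwarz10,WS16} are based on linear programming.
We share with them the strategy of choosing the machines of the biggest jobs first and treating the smaller jobs as divisible.

Several of our tools are known.
The decomposition behind \cref{lem:exact} is due to Baptiste~\cite{Baptiste06}, see also~\cite{BCD12}, who used it to minimize the number of idle periods for unit jobs.
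We only add the states of a branching program to his table.
Approximating load profiles along a line is a standard route to quasi-polynomial schemes, for instance for unsplittable flow~\cite{BCES06}.
\Cref{sec:santa} uses grouping by rank as in bin packing~\cite{FL81}, a one-dimensional well-separated pair decomposition~\cite{CK95}, and the greedy rule of Glover~\cite{Glover67}.
Rounding the states of a branching program is familiar from approximate counting~\cite{GKMSVV11}.
Our contribution lies in the polynomial size constructions of \cref{lem:capacity,lem:chains,lem:demand} and in their combination with the dynamic program.

\subparagraph*{Preliminaries.}

We write $[k]=\{1,\dots,k\}$, $\machs=[m]$ and $\machs(j)=\{\ell_j,\dots,r_j\}$.
The sizes in the input are positive integers.
An \emph{interval} is a possibly empty set of consecutive machines.
For a vector $y$ and a set $S\subseteq[m]$, let $y(S)=\sum_{i\in S}y_i$.
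Given jobs with weights $w_j$, we set
\[
\win(I)=\sum_{j:\,\machs(j)\subseteq I}w_j
\qquad\text{and}\qquad
\whit(S)=\sum_{j:\,\machs(j)\cap S\neq\emptyset}w_j .
\]
A \emph{fractional schedule} may split each job among its eligible machines.
The max-flow min-cut theorem gives the following criteria, and the respective fractional schedules can be computed in polynomial time.
\begin{description}
\item[(H1)] There is a fractional schedule that puts weight at most $y_i$ on every machine $i$ if and only if $\win(I)\le y(I)$ for every interval $I$.
For unit weights and integral $y$, no job has to be split.
\item[(H2)] There is a fractional schedule that puts weight at least $d_i$ on every machine $i$ if and only if $d(S)\le\whit(S)$ for every $S\subseteq[m]$.
\end{description}
Intervals suffice in (H1) because the machines eligible for a set of jobs form a disjoint union of maximal intervals, and each of the jobs lies inside one of them.
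We also need the usual rounding.

\begin{lemma}[\cite{BD05,LST90}]\label{lem:rounding}
Consider a fractional schedule with loads $F_i$.
Let $\pi_i$ be the largest size of a job with a positive share on machine $i$, or $0$ if there is none.
In polynomial time, one can compute a schedule with loads at most $F_i+\pi_i$, and also a schedule with loads at least $F_i-\pi_i$.
\end{lemma}
\begin{proof}
Shift load along cycles of the bipartite support graph until it is a forest, and root each tree at a machine.
For the first schedule, assign leaf jobs to their parent and every other job to one of its children.
Then a machine gains at most its parent job.
For the second schedule, assign every job to its parent.
Then a machine loses at most its share of its parent job.
\end{proof}

A \emph{checker} is a directed graph whose vertices, called \emph{states}, are arranged in layers $V_0,\dots,V_m$.
Each arc leads from some layer $V_{i-1}$ to $V_i$ and carries a letter.
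The checker \emph{accepts} the words of length $m$ that are read along a path from $V_0$ to $V_m$.
In other words, it is a nondeterministic branching program that reads one letter per machine.
Given a constant number of checkers and a set of \emph{admissible} tuples of letters, we can form their \emph{product}.
Its states are tuples of states, and its arcs are tuples of arcs whose letters form an admissible tuple.

All our algorithms use binary search over an integral target $T$, as in~\cite{HS87}.
For the makespan, we describe a procedure that succeeds whenever $T\ge\opt$, and whose output is good compared to $T$ whenever it succeeds.
The search finds a successful $T$ for which $T-1$ fails, so $T\le\opt$.
The Santa Claus version is symmetric.
When describing the procedures, we scale the sizes such that $T=1$.
Accuracy parameters are constants, and the $O$-notation may depend on them.

\section{Interval Restrictions}\label{sec:interval}

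In this section, we prove \cref{thm:makespan,thm:sparse}.
We first show how to place one class of jobs exactly, subject to an arbitrary checker.
Then we construct a checker for an approximate version of (H1), which is the main step.
Both theorems follow quickly from these tools.

\subparagraph{One Exact Class.}

The following lemma disregards the sizes of the jobs.

\begin{lemma}\label{lem:exact}
Let $B$ be a set of jobs and $C$ a checker with letters $0$ and $1$.
In time polynomial in $m$, $|B|$ and the size of $C$, we can find an injective schedule $\sigma\colon B\to[m]$ together with a path of $C$ from $V_0$ to $V_m$ that reads the indicator vector of $\sigma(B)$, or decide that there is none.
The same holds if $\sigma$ is not required to be injective.
\end{lemma}
\begin{proof}
Number the jobs of $B$ by $1,\dots,|B|$ in order of nondecreasing $r_j$.
For $0\le k\le|B|$ and $0\le s\le t\le m$, let $B(k,s,t)=\{j\le k : s<\ell_j\le t\}$.
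Let $u\in V_s$ and $v\in V_t$.
We call $(k,u,v)$ \emph{solvable} if there are an injective schedule of $B(k,s,t)$ on the machines $s+1,\dots,t$ and a path from $u$ to $v$ that reads $1$ exactly at the used machines.
We have to decide whether $(|B|,u,v)$ is solvable for some $u\in V_0$ and $v\in V_m$.

A triple $(0,u,v)$ is solvable if and only if some path from $u$ to $v$ reads only zeros.
Let $k\ge1$.
If $k\notin B(k,s,t)$, then $(k,u,v)$ is equivalent to $(k-1,u,v)$.
Otherwise, $(k,u,v)$ is solvable if and only if there are a machine $i\in\machs(k)$ with $s<i\le t$ and an arc with letter $1$ from some $u'\in V_{i-1}$ to some $v'\in V_i$ such that
\begin{itemize}
\item no job $j<k$ has $\ell_j=i$, and
\item $(k-1,u,u')$ and $(k-1,v',v)$ are solvable.
\end{itemize}
These conditions are sufficient, since we can combine the two solutions and put job $k$ on machine $i$.
To see that they are necessary, fix the path of a solution.
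Among the schedules that use the corresponding machines, choose one that maximizes $i=\sigma(k)$.
Suppose that a job $j<k$ of this schedule has $\ell_j\le i<\sigma(j)$.
Since $\sigma(j)\le r_j\le r_k$, we could swap $j$ and $k$, contradicting the choice of $\sigma$.
Hence, all other jobs with $\ell_j\le i$ are placed before $i$, and none of them has $\ell_j=i$.
The jobs with $\ell_j>i$ are placed after $i$.
This proves the recurrence, which can be evaluated and traced back in polynomial time.

For the last statement, we may assume $B\neq\emptyset$.
Replace each machine by $|B|$ consecutive copies.
The new checker keeps its state of $C$ while it reads the bits of these copies and records their disjunction.
At the last copy, it follows an arc of $C$ that carries the recorded letter.
Now apply the first statement.
\end{proof}

\subparagraph{Checking Capacities.}

Our next goal is a checker that reads a capacity for each machine and verifies (H1) up to a small relative error.

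\begin{lemma}\label{lem:capacity}
Let $\delta>0$ be fixed.
Given jobs with positive integral weights $w_j$ and a positive integer $Y$, we can construct in time polynomial in $n$, $m$ and $Y$ a checker with letters $0,\dots,Y$ that has the following properties.
\begin{enumerate}
\item It accepts every word $y$ that satisfies $\win(I)\le y(I)$ for all intervals $I$.
\item Every accepted word $y$ satisfies $\win(I)\le(1+\delta)y(I)$ for all intervals $I$.
\end{enumerate}
\end{lemma}

The idea is to measure intervals by their capacity instead of their length.
If $y$ is feasible, an interval of capacity $O(2^{k+1})$ contains jobs of weight $O(2^{k+1})$.
Up to an error of $O(2^k)$ in the contained weight, it therefore has only a constant number of different subintervals.
So an interval at one scale can be described by constantly many bits, given an interval around it at the next scale.

We now give the details.
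If $\win([m])>mY$, a checker without arcs has both properties, so we assume $\win([m])\le mY$.
Let $h\geq 0$ be the smallest integer with $2^h\ge mY$, and let $K=2+\ceil{8/\delta}$.

\begin{claim}\label{claim:candidates}
For every interval $L$ and integer $k\ge0$, we can compute a set $\cand_k(L)$ of at most $1+(\win(L)/2^k+1)^2$ subintervals of $L$ such that every interval $I\subseteq L$ is contained in some $I'\in\cand_k(L)$ with $\win(I')\le\win(I)+2(2^k-1)$.
\end{claim}
\begin{claimproof}
For $i\in L$, let $\lambda(i)$ be the weight of the jobs inside $L$ with $\ell_j<i$, and let $\rho(i)$ be the weight of the jobs inside $L$ with $r_j>i$.
For each value attained by $\floor{\lambda(i)/2^k}$, we call the first machine attaining it a \emph{left point}.
For each value attained by $\floor{\rho(i)/2^k}$, we call the last machine attaining it a \emph{right point}.
There are at most $\win(L)/2^k+1$ points of each kind.
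Let $\cand_k(L)$ consist of the empty set and all intervals from a left point to a right point.

Given a nonempty interval $I=\{\ell,\dots,r\}\subseteq L$, let $\ell'\le\ell$ be the left point with the same value as $\ell$, and let $r'\ge r$ be the right point with the same value as $r$.
A job inside $I'=\{\ell',\dots,r'\}$ that is not inside $I$ has $\ell'\le\ell_j<\ell$ or $r<r_j\le r'$.
These jobs weigh at most $\lambda(\ell)-\lambda(\ell')+\rho(r)-\rho(r')\le2(2^k-1)$.
\end{claimproof}

A \emph{frame} of \emph{level} $k\in\{0,\dots,h\}$ is a triple $P=(k,a,b)$, where $a$ and $b$ are multiples of $2^k$ with $0\le a\le b\le2^h$ and $b-a\le K2^k$.
For $k<h$, the \emph{parent} of $P$ is obtained by rounding $a$ down and $b$ up to multiples of $2^{k+1}$.
It is a frame of level $k+1$, because $(K+2)2^k\le K2^{k+1}$.
We call $P$ \emph{active} at a number $z$ if $a\le z\le b$.
At most $(K+1)^2$ frames of each level are active at $z$, and the parent of an active frame is active.

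A state of the checker consists of a number $z\in\{0,\dots,mY\}$ and an interval $L(P)$ for every frame $P=(k,a,b)$ active at $z$.
We call $L(P)$ the \emph{label} of $P$ and require
\begin{equation}\label{eq:label}
L(P)\in\cand_k(L^+)\qquad\text{and}\qquad\win(L(P))\le b-a+2(2^k-1).
\end{equation}
Here $L^+$ is the label of the parent of $P$ if $k<h$, and $L^+=[m]$ if $k=h$.
The layer $V_0$ contains the states with $z=0$, and every other layer contains all states.
Consider a state in $V_{i-1}$ with number $z$ and a state in $V_i$ with number $z'$, where $0\le z'-z\le Y$.
We join them by an arc with letter $z'-z$ if every frame that is active at both $z$ and $z'$ has the same label in both states, and this label contains $i$.

\begin{claim}\label{claim:size}
The number of states is polynomial in $mY$.
\end{claim}
\begin{claimproof}
Fix $z$ and choose the labels in order of decreasing level.
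For a frame of level $k$, we have $\win(L^+)\le(K+2)2^{k+1}$.
By \cref{claim:candidates}, there are at most $1+(2K+5)^2$ choices for its label.
So each layer has at most
\[
(mY+1)\bigl(1+(2K+5)^2\bigr)^{(K+1)^2(h+1)}
\]
states, and they can be enumerated in this way.
Since $K$ is constant and $h\le\log_2(mY)+1$, the claim follows.
\end{claimproof}

For a word $y$, let $Z_i=y_1+\dots+y_i$.
A path that reads $y$ has the number $Z_i$ in layer $V_i$.

\begin{claim}\label{claim:complete}
If $\win(I)\le y(I)$ for all intervals $I$, then $y$ is accepted.
\end{claim}
\begin{claimproof}
For a frame $P=(k,a,b)$, let $I(P)=\{i\in[m] : a\le Z_{i-1}\text{ and }Z_i\le b\}$.
This is an interval, and $\win(I(P))\le y(I(P))\le b-a$.
If $P$ has a parent, then $I(P)$ is contained in the corresponding interval of the parent.
Going through all frames in order of decreasing level, we can therefore use \cref{claim:candidates} to choose labels $L(P)\supseteq I(P)$ that satisfy \eqref{eq:label}.
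In layer $V_i$, take the state that consists of $Z_i$ and the labels of the frames active at $Z_i$.
If $P$ is active at $Z_{i-1}$ and $Z_i$, then $i\in I(P)\subseteq L(P)$.
Hence, these states form a path that reads $y$.
\end{claimproof}

\begin{claim}\label{claim:sound}
If $y$ is accepted, then $\win(I)\le(1+\delta)y(I)$ for all intervals $I$.
\end{claim}
\begin{claimproof}
Fix a path that reads $y$, and let $I=\{\ell,\dots,r\}$ be nonempty.
For a level $k$, let $a_k$ be $Z_{\ell-1}$ rounded down and $b_k$ be $Z_r$ rounded up to a multiple of $2^k$.
Then $b_k-a_k\le y(I)+2(2^k-1)$.
Choose the smallest $k$ with $b_k-a_k\le K2^k$, which exists because $k=h$ qualifies.
The frame $(k,a_k,b_k)$ is active in the layers $V_{\ell-1},\dots,V_r$.
So it has the same label in all of them, and this label contains $I$.
By \eqref{eq:label},
\[
\win(I)\le b_k-a_k+2(2^k-1)\le y(I)+4(2^k-1).
\]
For $k=0$, we are done.
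Otherwise, the choice of $k$ gives $y(I)>(K-2)2^{k-1}$, and hence $4\cdot2^k<8y(I)/(K-2)\le\delta y(I)$.
\end{claimproof}

Together, \cref{claim:size,claim:complete,claim:sound} prove \cref{lem:capacity}.

\subparagraph{The Algorithm.}

We call a job \emph{big} if $p_j>2/3$, \emph{medium} if $1/3<p_j\le2/3$, and \emph{small} otherwise.
The big jobs form the exact class.

\begin{proof}[Proof of \cref{thm:makespan}]
Choose $\delta\le\eps/3$ such that $1/\delta$ is an integer.
If some job is larger than $1$, the procedure fails.
Let $U=n/\delta$, and give each medium or small job the weight $w_j=\ceil{p_jU}$.
We apply \cref{lem:capacity} with $Y=2U$, once to the medium and once to the small jobs, and denote the letters of the two checkers by $y$ and $z$.
In their product, we keep an arc with letters $(y,z)$
\begin{itemize}
\item as an arc with letter $1$ if $y=0$ and $z\le(1/3+\delta)U$, and
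\item as an arc with letter $0$ if $y+z\le(1+\delta)U$.
\end{itemize}
An arc that meets both conditions is kept twice, and all other arcs are dropped.
We apply the injective version of \cref{lem:exact} to this checker and the big jobs.
The procedure fails if there is no solution.

Suppose that there is a schedule with makespan at most $1$.
Let $y_i$ and $z_i$ be the weight of the medium and the small jobs that it puts on machine $i$.
Both words are accepted by their checkers.
A machine with a big job has no other big job, no medium job, and small jobs of total size less than $1/3$.
Rounding the sizes adds at most $n=\delta U$ to the weight on a machine.
Hence, the required arcs were kept, and the procedure does not fail.

Now suppose that \cref{lem:exact} returns a schedule of the big jobs and a path, and let $y$ and $z$ be the words underlying this path.
By \cref{lem:capacity} and (H1), there is a fractional schedule that puts medium jobs of total size at most $(1+\delta)y_i/U$ and small jobs of total size at most $(1+\delta)z_i/U$ on machine $i$.
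We round the fractional schedule of both classes together, using the first part of \cref{lem:rounding}.
A machine with a big job has no share of a medium job, so its final load is at most
\[
1+(1+\delta)(1/3+\delta)+1/3\le5/3+3\delta .
\]
Every other machine has load at most $(1+\delta)^2+2/3\le5/3+3\delta$.
\end{proof}

\begin{remark}\label{rem:gap}
Suppose that no job has a size strictly between $1/2$ and $3/4$.
Then we can call the jobs of size at least $3/4$ big and those of size at most $1/4$ small, and replace $1/3$ by $1/4$ in the condition for the letter $1$.
The two bounds become $1+(1+\delta)(1/4+\delta)+1/4$ and $(1+\delta)^2+1/2$, so the makespan is at most $3/2+3\delta$.
\end{remark}

\subparagraph{Few Overloaded Machines.}

For the second theorem, no exact class is needed.
We check a constant number of size classes approximately and direct their errors to distinct machines.

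\begin{proof}[Proof of \cref{thm:sparse}]
Let $\delta=1/(6q)$, $Q=1/\delta^2$ and $U=n/\delta$.
As before, the procedure fails if some job is larger than $1$.
A job with $p_j>\delta$ belongs to class $\ceil{p_j/\delta^2}\in[Q]$ and has weight $1$.
The other jobs are \emph{tiny} and have weight $\ceil{p_jU}$.
For each class $c$, we construct the checker of \cref{lem:capacity} with accuracy $\delta/(qQ)$ and $Y=1/\delta$, and call its letters $y^c$.
For the tiny jobs, we use accuracy $\delta$ and $Y=2U$, and call the letters $z$.
A tuple of letters is admissible if
\[
\delta^2\sum_{c\in[Q]}c\,y^c+z/U\le1+2\delta .
\]
We search for a path from $V_0$ to $V_m$ in the product and fail if there is none.
A schedule with makespan at most $1$ yields such a path.
Indeed, each machine has at most $1/\delta$ jobs that are not tiny, and rounding their sizes adds at most $\delta$.
Rounding the tiny jobs adds at most $n/U=\delta$.

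Suppose that a path is found.
Let $n_c(I)$ be the number of jobs of class $c$ inside the interval $I$.
By \cref{lem:capacity},
\[
n_c(I)-y^c(I)\le\frac{\delta}{qQ}\,y^c(I)\le\frac{|I|}{qQ}.
\]
The left-hand side is an integer, so it is at most $\floor{|I|/(qQ)}$.
We give class $c$ one additional slot on every machine $i\equiv cq\pmod{qQ}$.
Each interval $I$ contains at least $\floor{|I|/(qQ)}$ of these machines.
By (H1), the jobs of class $c$ can be scheduled such that machine $i$ receives at most $y^c_i$ of them, plus one if it has an additional slot.
The additional slots of different classes lie on different machines, all of which are multiples of $q$.
Finally, we place the tiny jobs using (H1) and \cref{lem:rounding}.
Apart from the job in its additional slot, a machine has load at most $(1+\delta)(1+2\delta)+\delta\le1+1/q$.
\end{proof}

The exceptional machines cannot be made much rarer.
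By~\cite{MJ20}, there is a constant $T_0$ for which it is NP-hard to distinguish $\opt=T_0$ from $\opt\ge T_0+1$.
Let $q>T_0$ and $\gamma>0$ be fixed.
Placing polynomially many copies of such an instance side by side shows that it is NP-hard to achieve load at most $(1+1/q)\opt$ on all but $m^{1-\gamma}$ machines.

\section{Santa Claus}\label{sec:santa}

In this section, we prove \cref{thm:santa}.
The jobs of size at least $1/2$ are again placed by \cref{lem:exact}.
The machines that receive none of them have to be covered by the other jobs, so we need a checker for (H2).
This condition involves arbitrary sets of machines, and \cref{lem:capacity} does not apply.
Instead, we first replace the jobs by a family of intervals with few chains, and then simulate a greedy algorithm on this family.
Here, a \emph{chain} is a possibly empty subfamily that is totally ordered by inclusion.
We use the notation $\vhit$ for intervals with weights $v$ in the same way as for jobs.

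\subparagraph{Few Chains.}

The first step changes every right-hand side of (H2) only slightly.

\begin{lemma}\label{lem:chains}
Let $\delta\in(0,1)$ be fixed.
Consider jobs with nonnegative integral weights $w_j$ of total at most $W$, where $W\ge2$.
In time polynomial in $n$, $m$ and $W$, we can compute a family $\fam$ of distinct nonempty intervals with positive integral weights $v$ such that
\begin{enumerate}
\item $(1-\delta)\whit(S)\le\vhit(S)\le\whit(S)$ for every $S\subseteq[m]$, and
\item $\fam$ has at most $(mW)^{O(1)}$ chains.
\end{enumerate}
\end{lemma}

Let $\eta=\delta/66$.
We replace each job $j$ by $w_j$ \emph{pieces} of weight $1$ with interval $\machs(j)$.
A piece with at most two machines is \emph{short} and remains unchanged.
The other pieces are first shrunk, and then some of them are deleted.

A piece with interval $\{\ell,\dots,r\}$ has \emph{level} $k\ge0$ if $2^{k+1}\le r-\ell<2^{k+2}$.
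The \emph{blocks} of level $k$ are the sets $\{t2^k+1,\dots,(t+1)2^k\}$ for integers $t\ge0$.
The \emph{type} of the piece is $\tau=(k,L,R)$, where $L$ and $R$ are the blocks of level $k$ that contain $\ell$ and $r$.
The machines strictly between $L$ and $R$ form the \emph{core} of $\tau$, which consists of one, two or three blocks.
The core together with $L$ and $R$ forms the \emph{span} of $\tau$.
Every piece of type $\tau$ contains the core and lies inside the span.
Let $f_\tau(S)$ be the number of pieces of type $\tau$ whose original interval meets $S$.

Consider a type with $X$ pieces.
We number its pieces by $1,\dots,X$ in order of nondecreasing left end, and call this number the \emph{left rank} $\lambda$.
Likewise, the order of nonincreasing right end defines the \emph{right rank} $\rho$.
The \emph{grid} of the type consists of the numbers $\min\{X,\floor{(1+\eta)^t}\}$ for integers $t\ge0$.
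For $x\in[X]$, let $\bar x$ be the smallest grid value that is at least $x$.
Note that $\bar x\le(1+\eta)x$.
A piece with ranks $\lambda$ and $\rho$ is shrunk as follows.
\begin{itemize}
\item If $\bar\lambda\le\bar\rho/\eta$, its new left end is the original left end of the piece with left rank $\bar\lambda$.
Otherwise, it is the first machine of the core.
\item If $\bar\rho\le\bar\lambda/\eta$, its new right end is the original right end of the piece with right rank $\bar\rho$.
Otherwise, it is the last machine of the core.
\end{itemize}
The new interval lies inside the original one and contains the core.
We call $g=\min\{\bar\lambda,\bar\rho\}$ the \emph{grade} of the piece.
A \emph{batch} consists of all pieces with the same type, grade and new interval, and we identify it with this interval where convenient.

\begin{claim}\label{claim:batches}
The following holds for every type $\tau$.
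\begin{enumerate}
\item There are $O(1)$ batches of type $\tau$ with a given grade.
\item For every $x\ge0$, at most $2x$ pieces of type $\tau$ have grade at most $x$.
\item If a batch of type $\tau$ and grade $g$ meets a set $S$, then $g\le f_\tau(S)$.
\end{enumerate}
\end{claim}
\begin{claimproof}
Each end of a batch of grade $g$ is an end of the core or is determined by a grid value between $g$ and $g/\eta$.
This gives the first statement.
The second holds because a piece of grade at most $x$ has $\lambda\le x$ or $\rho\le x$.
For the third, consider a machine of $S$ in the new interval of a piece of the batch.
If it lies in $L$, it is contained in the original intervals of the pieces with left ranks $1,\dots,\bar\lambda$, and $\bar\lambda\ge g$.
The block $R$ is symmetric, and a machine of the core is contained in all $X\ge g$ pieces.
\end{claimproof}

\begin{claim}\label{claim:shrink}
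For every type $\tau$ and set $S$, at most $6\eta f_\tau(S)$ pieces of type $\tau$ meet $S$ before but not after the shrinking.
\end{claim}
\begin{claimproof}
Let $i\in L$ be contained in $x\ge1$ original intervals of type $\tau$.
These belong to the pieces with $\lambda\le x$.
Such a piece loses $i$ only if $\bar\lambda\ge x+1$, or if $\bar\rho<\eta\bar\lambda\le\eta x$.
In the first case, $(x+1)/(1+\eta)\le\lambda\le x$, which holds for at most $\eta(x+1)\le2\eta x$ pieces.
In the second case, $\rho<\eta x$, which holds for at most $\eta x$ pieces.
So at most $3\eta x$ pieces lose $i$, and the same bound applies to a machine in $R$.

If $S$ meets the core, no piece is lost.
Otherwise, a piece meets $S$ if and only if it contains the last machine of $S\cap L$ or the first machine of $S\cap R$, as far as these exist.
We apply the bound to both machines, with $x\le f_\tau(S)$.
\end{claimproof}

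The \emph{density} of a batch $b$ with level $k$ and grade $g$ is $\gamma(b)=g/4^k$.
All densities lie between $m^{-2}$ and $W$.
A batch $b$ is a \emph{witness} against a batch $b'$ if $b$ contains $b'$, the level of $b$ is at least that of $b'$, and $\gamma(b')\le\eta\gamma(b)$.
We simultaneously delete all batches against which there is a witness.
The family $\fam$ consists of the intervals of the remaining pieces, including the short ones.
The weight of an interval is the number of remaining pieces that have this interval.

\begin{claim}\label{claim:delete}
For every set $S$, the deleted batches that meet $S$ contain at most $60\eta\,\whit(S)$ pieces.
\end{claim}
\begin{claimproof}
We charge each such batch to the type of one of its witnesses.
Let $\tau$ be a type of level $k$, and let $b'$ be a batch of level $k'\le k$ that is charged to $\tau$.
Its witness meets $S$ and thus has grade at most $f_\tau(S)$, by \cref{claim:batches}.
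So $b'$ has grade at most $\eta4^{k'-k}f_\tau(S)$.
Moreover, the core of the type of $b'$ lies inside the span of $\tau$.
The span has at most $5\cdot2^{k-k'}$ blocks of level $k'$, and a type is determined by its level and its core.
This leaves at most $15\cdot2^{k-k'}$ possible types of level $k'$.
By the second statement of \cref{claim:batches}, the number of pieces charged to $\tau$ is at most
\[
\sum_{k'\le k}15\cdot2^{k-k'}\cdot2\eta4^{k'-k}f_\tau(S)\le60\eta f_\tau(S).
\]
Summing over $\tau$ proves the claim.
\end{claimproof}

\Cref{claim:shrink,claim:delete} show that $\vhit(S)\ge(1-66\eta)\whit(S)$.
Since pieces are only shrunk or deleted, we also have $\vhit(S)\le\whit(S)$.
The next claim completes the proof of \cref{lem:chains}.

\begin{claim}\label{claim:count}
The family $\fam$ has at most $(mW)^{O(1)}$ chains.
\end{claim}
\begin{claimproof}
Consider a nonempty chain and a machine $i$ in its smallest interval.
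At most three intervals of short pieces contain $i$.
We represent every other interval of the chain by a batch that was not deleted.
For $0\le k\le\log_2m+3$, let $e_k$ be the smallest integer such that $2^{e_k}$ is at least $m^{-2}$ and at least the density of every representative of level $k$ or higher.
The sequence $(e_k)$ is nonincreasing, and both its length and its range are $O(\log(mW))$.
So there are $2^{O(\log(mW))}$ possible sequences.

Let $b'$ be a representative of level $k$.
It has at most $5\cdot2^k$ machines, whereas a representative $b$ of level $k+3$ or higher has at least $8\cdot2^k$.
Hence, $b$ contains $b'$, and $\gamma(b')>\eta\gamma(b)$ because $b'$ was not deleted.
Together with $\gamma(b')\ge m^{-2}$, this gives
\[
\eta2^{e_{k+3}-1}<\gamma(b')\le2^{e_k}.
\]
At most twelve types of level $k$ contain $i$ in their span.
For each of them, this range of densities admits $O(1+e_k-e_{k+3})$ grid values as grades, and there are $O(1)$ batches per grade.
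The sum of these numbers over all levels telescopes to $O(\log(mW))$.
Thus, $i$ and $(e_k)$ determine a set of $O(\log(mW))$ intervals that contains the chain.
In total, there are at most $1+m\cdot2^{O(\log(mW))}$ chains.
\end{claimproof}

\subparagraph{Checking Demands.}

Demands can be served from left to right by always using the interval that ends first~\cite{Glover67}.
The partly used intervals then form a chain, but storing their exact remainders would be too expensive.
We therefore round a remainder whenever a smaller interval begins inside it.
The precision is chosen such that the numbers of possible remainders telescope along the chain.

\begin{lemma}\label{lem:demand}
Let $\delta\in(0,1)$ be fixed.
Let $\fam$ be a family of distinct nonempty intervals with at most $N$ chains and with positive integral weights $v$ of total at most $W$.
Given a positive integer $D$, we can construct in time polynomial in $m$, $N$, $W$ and $D$ a checker with letters $0$ and $D$ that has the following properties.
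\begin{enumerate}
\item It accepts every word $d$ that satisfies $d(S)\le\vhit(S)$ for all $S\subseteq[m]$.
\item Every accepted word $d$ satisfies $d(S)\le(1+\delta)\vhit(S)$ for all $S\subseteq[m]$.
\end{enumerate}
\end{lemma}

We denote the ends of an interval $A\in\fam$ by $\ell_A$ and $r_A$.
We order $\fam$ by nondecreasing right end and break ties by nonincreasing left end.
Let $\chi(A)\le N$ be the number of chains with largest member $A$.
These numbers can be computed from
\begin{equation}\label{eq:chi}
\chi(A)=1+\sum_{A'\in\fam,\;A'\subsetneq A}\chi(A').
\end{equation}
For $A'\subsetneq A$, let $\theta(A,A')$ be the largest power of two, possibly with a negative exponent, that is at most $\delta v_A\chi(A')/\chi(A)$.

The checker simulates the following process.
Every interval $A$ has a \emph{stock} $x_A$, initially $v_A$.
At machine $i$ with letter $d_i$, we perform two steps.
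\begin{enumerate}
\item For each pair $A'\subsetneq A$ with $\ell_{A'}=i$, we round $x_A$ up to a multiple of $\theta(A,A')$ and then cap it at $v_A$.
\item We withdraw $d_i$ from the stocks of the intervals that contain $i$.
We follow the order of $\fam$ and empty each stock before touching the next.
If the stocks do not suffice, the process stops and there is no arc for this letter.
\end{enumerate}
Stocks remain integral, and an empty stock remains empty.
A state in $V_i$ lists the stocks, after machine $i$, of the intervals that contain both $i$ and $i+1$.
This determines the rest of the process.
We generate the reachable states layer by layer.

\begin{claim}\label{claim:greedy}
The checker has the two properties stated in \cref{lem:demand}.
\end{claim}
\begin{claimproof}
Suppose that $d(S)\le\vhit(S)$ for all $S$.
We show by induction that, before machine $i$, the current stocks can be distributed within their intervals such that each machine $i'\ge i$ receives exactly $d_{i'}$, possibly leaving some stock unused.
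For $i=1$, this is (H2).
The first step does not decrease any stock.
For the second step, choose a distribution that lexicographically maximizes the amounts given to $i$ by the intervals in the order of $\fam$.
Suppose that $A$ gives something to $i$, although an earlier interval $A'\ni i$ does not give its entire stock to $i$.
Then $i$ can take a small amount from $A'$ instead of $A$.
If this amount was meant for a later machine $i'$, then $i<i'\le r_{A'}\le r_A$, and $i'$ can take it from $A$.
This contradicts the choice of the distribution.
Hence, the distribution agrees with the second step at machine $i$, and $d$ is accepted.

Conversely, let $d$ be accepted.
By \eqref{eq:chi}, the roundings add at most $\sum_{A'\subsetneq A}\theta(A,A')\le\delta v_A$ to the stock of $A$.
So at most $(1+\delta)v_A$ is withdrawn from $A$.
The demand of a set $S$ is withdrawn from intervals that meet $S$, which gives $d(S)\le(1+\delta)\vhit(S)$.
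\end{claimproof}

\begin{claim}\label{claim:states}
Each layer has at most $N^2W(3/\delta)^{\log_2N}$ reachable states.
\end{claim}
\begin{claimproof}
Fix a reachable state and consider only the intervals listed in it.
We write $A\prec A'$ if $A$ comes before $A'$ in the order of $\fam$ and $\ell_A\le\ell_{A'}$.
This is a partial order.
If $A\prec A'$ and $x_A>0$, then $x_{A'}=v_{A'}$, because any withdrawal from $A'$ would have left $A$ empty.
Hence, the state is determined by the $\prec$-minimal intervals among those with positive stock, together with their stocks.
Every interval above one of them is full, and all remaining intervals are empty.

If one of these minimal intervals comes before another in the order of $\fam$, it starts strictly later and does not end later.
So they form a chain $A_1\supsetneq\dots\supsetneq A_t$, in which $A_{s+1}$ comes before $A_s$.
Since every subset of a chain is a chain, $t\le\log_2N$.

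Let $s<t$.
The stock of $A_s$ was rounded at the first machine of $A_{s+1}$.
Nothing has been withdrawn from it since, because $A_{s+1}$ still has positive stock.
Later roundings also use powers of two.
Therefore, the stock of $A_s$ equals $v_{A_s}$ or is a positive multiple of $\theta(A_s,A_{s+1})$.
The number of such values is at most
\[
1+\frac{v_{A_s}}{\theta(A_s,A_{s+1})}
\le1+\frac{2\chi(A_s)}{\delta\chi(A_{s+1})}
\le\frac{3}{\delta}\cdot\frac{\chi(A_s)}{\chi(A_{s+1})}.
\]
The stock of $A_t$ has at most $W$ possible values.
Multiplying these bounds shows that at most $(3/\delta)^{t-1}\chi(A_1)W$ states belong to a given nonempty chain, and only one state belongs to the empty chain.
There are at most $N$ chains, and $\chi(A_1)\le N$.
\end{claimproof}

For fixed $\delta$, this bound is polynomial in $N$ and $W$, which proves \cref{lem:demand}.

\subparagraph{The Algorithm.}

We now call a job \emph{big} if $p_j\ge1/2$ and \emph{small} otherwise.

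\begin{proof}[Proof of \cref{thm:santa}]
Choose $\delta<1/6$ such that $1/\delta$ is an integer and $2/(1-6\delta)\le2+\eps$.
Let $U=n/\delta$ and $D=(1-2\delta)U$, and give each small job the weight $w_j=\floor{p_jU}$.
The total weight is at most $W=nU$.
We apply \cref{lem:chains} to the small jobs and \cref{lem:demand} to the resulting family.
In the checker, we rename the letter $0$ to $1$ and the letter $D$ to $0$.
So it reads $1$ at the machines without demand.
We apply the non-injective version of \cref{lem:exact} to this checker and the big jobs, and fail if there is no solution.
All these steps take polynomial time.

Suppose that there is a schedule in which every load is at least $1$.
Let $E$ be the set of machines that receive no big job, and let $d_i=D$ for $i\in E$ and $d_i=0$ otherwise.
Each machine in $E$ receives small jobs of weight at least $U-n=(1-\delta)U$.
For every set $S$, we get
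\[
\vhit(S)\ge(1-\delta)\whit(S)\ge(1-\delta)^2U\,|S\cap E|\ge d(S).
\]
Hence, $d$ is accepted, and the procedure does not fail.

Now suppose that \cref{lem:exact} returns a schedule of the big jobs, and define $E$ and $d$ for this schedule.
The machines outside $E$ have load at least $1/2$.
Since $d$ is accepted, we have $d(S)\le(1+\delta)\vhit(S)\le(1+\delta)\whit(S)$ for all $S$.
By (H2), there is a fractional schedule of the small jobs that gives each machine in $E$ a load of at least
\[
\frac{D}{(1+\delta)U}=\frac{1-2\delta}{1+\delta}\ge1-3\delta .
\]
The second part of \cref{lem:rounding} turns it into a schedule in which these machines have load at least $1/2-3\delta\ge1/(2+\eps)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that scheduling with interval restrictions can be approximated in polynomial time with ratio $5/3+\eps$, and its Santa Claus version with ratio $2+\eps$.
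This does not determine the approximation threshold of either problem.

For the makespan, the natural next goal is ratio $3/2+\eps$ in polynomial time.
Our method reaches it only if there are no jobs between one half and three quarters of the target, see \cref{rem:gap}.
The obstacle is that \cref{lem:exact} cannot tell the big jobs apart.
A machine that was meant for a job of size just above $2/3$ may receive one of size $1$, and it must still absorb a rounding error.
Avoiding this seems to require some control over a second class of big jobs.

For the Santa Claus version, we do not know whether a ratio below $2$ is possible.
Finally, the exponents of our running times depend on $\eps$, and it would be interesting to remove this dependence.

\begin{thebibliography}{99}

\bibitem{BCES06}
Nikhil Bansal, Amit Chakrabarti, Amir Epstein, and Baruch Schieber.
A quasi-PTAS for unsplittable flow on line graphs.
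In \emph{Proceedings of STOC}, 2006.

\bibitem{Baptiste06}
Philippe Baptiste.
Scheduling unit tasks to minimize the number of idle periods: a polynomial time algorithm for offline dynamic power management.
In \emph{Proceedings of SODA}, 2006.

\bibitem{BCD12}
Philippe Baptiste, Marek Chrobak, and Christoph D\"urr.
Polynomial-time algorithms for minimum energy scheduling.
\emph{ACM Trans. Algorithms}, 8(3), 2012. arXiv:0908.3505.

\bibitem{BD05}
Ivona Bez\'akov\'a and Varsha Dani.
Allocating indivisible goods.
\emph{SIGecom Exchanges}, 5(3):11--18, 2005.

\bibitem{BH26}
Kimon Boehmer and Chien-Chung Huang.
Integrality gap of 3.4 for Santa Claus: a topology-based analysis.
arXiv:2611.15392, 2026.

\bibitem{CK95}
Paul B. Callahan and S. Rao Kosaraju.
A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields.
\emph{J. ACM}, 42(1):67--90, 1995.

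\bibitem{CM19}
Siu-Wing Cheng and Yuchen Mao.
Restricted max-min allocation: approximation and integrality gap.
In \emph{Proceedings of ICALP}, 2019. arXiv:1905.06084.

\bibitem{DRZ20}
Sami Davies, Thomas Rothvoss, and Yihao Zhang.
A tale of Santa Claus, hypergraphs and matroids.
In \emph{Proceedings of SODA}, 2020.

\bibitem{EL11}
Leah Epstein and Asaf Levin.
Scheduling with processing set restrictions: PTAS results for several variants.
\emph{Int. J. Production Economics}, 133(2):586--595, 2011.

\bibitem{FL81}
Wenceslas Fernandez de la Vega and George S. Lueker.
Bin packing can be solved within $1+\eps$ in linear time.
\emph{Combinatorica}, 1(4):349--355, 1981.

\bibitem{Glover67}
Fred Glover.
Maximum matching in a convex bipartite graph.
\emph{Naval Research Logistics Quarterly}, 14(3):313--316, 1967.

\bibitem{GKMSVV11}
Parikshit Gopalan, Adam Klivans, Raghu Meka, Daniel \v{S}tefankovi\v{c}, Santosh Vempala, and Eric Vigoda.
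An FPTAS for \#Knapsack and related counting problems.
In \emph{Proceedings of FOCS}, 2011.

\bibitem{HS87}
Dorit S. Hochbaum and David B. Shmoys.
Using dual approximation algorithms for scheduling problems: theoretical and practical results.
\emph{J. ACM}, 34(1):144--162, 1987.

\bibitem{JR20}
Klaus Jansen and Lars Rohwedder.
A quasi-polynomial approximation for the restricted assignment problem.
\emph{SIAM J. Comput.}, 49(6), 2020.

\bibitem{KKRS16}
Kamyar Khodamoradi, Ramesh Krishnamurti, Arash Rafiey, and Georgios Stamoulis.
PTAS for ordered instances of resource allocation problems with restrictions on inclusions.
arXiv:1610.00082, 2016.

\bibitem{LST90}
Jan Karel Lenstra, David B. Shmoys, and \'Eva Tardos.
Approximation algorithms for scheduling unrelated parallel machines.
\emph{Math. Program.}, 46:259--271, 1990.

\bibitem{MJ20}
Marten Maack and Klaus Jansen.
Inapproximability results for scheduling with interval and resource restrictions.
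In \emph{Proceedings of STACS}, 2020. arXiv:1907.03526.

\bibitem{MPR22}
Marten Maack, Simon Pukrop, and Anna Rodriguez Rasmussen.
(In-)approximability results for interval, resource restricted, and low rank scheduling.
In \emph{Proceedings of ESA}, 2022. arXiv:2203.06171.

\bibitem{MSW10}
Gabriella Muratore, Ulrich M. Schwarz, and Gerhard J. Woeginger.
Parallel machine scheduling with nested job assignment restrictions.
\emph{Oper. Res. Lett.}, 38(1):47--50, 2010.

\bibitem{OLL08}
Jinwen Ou, Joseph Y-T. Leung, and Chung-Lun Li.
Scheduling parallel machines with inclusive processing set restrictions.
\emph{Naval Research Logistics}, 55(4):328--338, 2008.

\bibitem{Schwarz10}
Ulrich M. Schwarz.
\emph{Approximation algorithms for scheduling and two-dimensional packing problems}.
PhD thesis, University of Kiel, 2010.

\bibitem{Svensson12}
Ola Svensson.
Santa Claus schedules jobs on unrelated machines.
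\emph{SIAM J. Comput.}, 41(5):1318--1341, 2012.

\bibitem{WS16}
Chao Wang and Ren\'e Sitters.
On some special cases of the restricted assignment problem.
\emph{Inf. Process. Lett.}, 116(11):723--728, 2016.

\end{thebibliography}

\end{document}
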